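\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[top=1.3in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\Diamond$\vspace{1em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}

\title{Colouring Graphs with Sparse Neighbourhoods by Counting:\\A Short Proof and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Perrett and Postle proved that a graph with clique number $\omega$ and sufficiently large maximum degree $\Delta$ has chromatic number at most $\lceil\frac{25}{26}(\Delta+1)+\frac1{26}\omega\rceil$. We give a short elementary proof, which works for list colouring and for every $\Delta\ge6000$. The iterated colouring procedure, Talagrand's inequality and the Local Lemma are replaced by an induction on the number of colourings and one application of the Cauchy--Schwarz inequality. The only colouring and matching results we quote are the theorems of Brooks and Hall. The method also recovers, with better constants, the bounds of the same authors for graphs with sparse neighbourhoods and for the strong chromatic index.
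\end{abstract}

\section{Introduction}

The chromatic number $\chi(G)$ and the list chromatic number $\chi_\ell(G)$ of a graph $G$ both lie between the clique number $\omega(G)$ and $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree. Reed proposed that $\chi(G)$ always lies in the lower half of this interval.

\begin{conjecture}\emph{\cite{Reed}}
Every graph $G$ satisfies $\chi(G)\le\lceil\frac12(\Delta(G)+1+\omega(G))\rceil$.
\end{conjecture}

He proved that $\chi\le\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$ for some $\varepsilon>0$, and King and Reed~\cite{KingReed} found a shorter argument, which gives $\varepsilon\approx1/130{,}000$ for large $\Delta$. The main theorem of Bonamy, Perrett and Postle~\cite[Theorem 1.7]{BPP} is that $\varepsilon=1/26$ is admissible for large $\Delta$. Later, Delcourt and Postle~\cite{DP} announced $\varepsilon=1/13$ for list colouring, and Hurley, de Joannis de Verclos and Kang~\cite{HJK} reached $\varepsilon=0.119$ for ordinary colouring.

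The proofs in~\cite{BPP,HJK,KingReed} share a plan. Call $G$ \emph{$\delta$-sparse} if no neighbourhood spans more than $(1-\delta)\binom{\Delta(G)}2$ edges. A theorem of King~\cite{King} reduces the problem to the case $\omega\le\frac23(\Delta+1)$, in which a critical graph is $\delta$-sparse. Such a graph is then coloured by a random procedure, analysed with Talagrand's inequality and the Lov\'asz Local Lemma. To reach $1/26$, the procedure has to be iterated, and the uncoloured part has to be shown to remain sparse. The case where $\Delta-\omega$ is bounded is handled by a separate and difficult theorem from~\cite{Reed}.

\subsection{Main Results}

We prove the theorem of Bonamy, Perrett and Postle without any of these tools, in the following stronger form.

\begin{theorem}\label{thm:reed}
If $G$ has maximum degree $\Delta\ge6000$ and clique number $\omega$, then
\[
\chi(G)\le\chi_\ell(G)\le\left\lceil\tfrac{25}{26}(\Delta+1)+\tfrac1{26}\omega\right\rceil .
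\]
\end{theorem}

The same proof gives $\varepsilon=1/49$ with no assumption on $\Delta$.

The idea is to show that adding a vertex $v$ multiplies the number of colourings by at least some $\beta$. Equivalently, a uniformly random colouring leaves on average at least $\beta$ colours free at $v$. If it does not, then most neighbours of $v$ have a colour that appears only once in $N(v)$. Recolouring a vertex at random preserves the uniform distribution, so most neighbours must be likely to move to one of the few free colours. But then two non-adjacent neighbours often move to the same free colour, which creates more repeated colours than there are. This argument, Lemma~\ref{lem:sparsity}, needs only one sparse subset of each neighbourhood, and that subset may be tiny compared with $\Delta$. This is why no reduction on the clique number is needed.

The inductive counting scheme is due to Rosenfeld~\cite{Rosenfeld}. The closest earlier use of it that we know is by Pirot and Hurley~\cite{PH}, who estimate the expected number of free colours in order to colour graphs whose neighbourhoods have small edge density. Our contribution is a second moment estimate that is effective when the density is close to $1$.

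Two further results of~\cite{BPP} follow from the method, although neither is needed for Theorem~\ref{thm:reed}. The first concerns the correspondence chromatic number $\chi_c\ge\chi_\ell$, defined in Section~\ref{sec:sparsity}.

\begin{theorem}\label{thm:sparse}
Let $0<\delta\le1$ and $\varepsilon=\delta/3-\delta^{5/4}/8$. If $G$ is $\delta$-sparse and $\Delta(G)$ is large enough in terms of $\delta$, then $\chi_c(G)\le(1-\varepsilon)\Delta(G)$.
\end{theorem}

This contains~\cite[Theorem 1.6]{BPP}, where $\varepsilon=0.3012\delta-0.1283\delta^{3/2}$, since our value exceeds that one by more than $\delta(1-2\delta^{1/4})^2/32$. For ordinary colouring, any $\varepsilon<\delta/2-\delta^{3/2}/6$ is known to work~\cite{HJK}.

\subsection{The Strong Chromatic Index}

For a graph $H$, let $L^2(H)$ be the graph on $E(H)$ in which two distinct edges are adjacent when an end of one is adjacent in $H$ to an end of the other. Its chromatic number is the \emph{strong chromatic index} $\chi'_s(H)$, which Erd\H{o}s and Ne\v{s}et\v{r}il conjectured to be at most $1.25\Delta(H)^2$. For large degree, the coefficients $1.998$, $1.93$ and $1.835$ were obtained in~\cite{MR},~\cite{BJ} and~\cite{BPP} respectively. Lemma~\ref{lem:sparsity} quickly gives the following.

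\begin{theorem}\label{thm:strong}
Every graph $H$ with sufficiently large maximum degree $\Delta$ has $\chi'_s(H)\le\lceil1.81\Delta^2\rceil$.
\end{theorem}

This is not a record: see~\cite{HJK} for $1.772$ and~\cite{flags} for $1.73$. According to~\cite{LF}, a recent preprint of Kang reports $1.5924$, even for lists. We have not seen that preprint and cannot compare its method with ours.

\subsection{Outline of the Paper}

Section~\ref{sec:density} finds sparse sets in critical graphs. Section~\ref{sec:counting} contains the counting argument, and Section~\ref{sec:refine} refines it to prove Theorem~\ref{thm:sparse}. We prove Theorem~\ref{thm:strong} in Section~\ref{sec:strong} and Theorem~\ref{thm:reed} in Section~\ref{sec:reed}. \emph{The whole proof of Theorem~\ref{thm:reed} consists of Sections~\ref{sec:density},~\ref{sec:counting} and~\ref{sec:reed}.}

We write $e(T)$ for the number of edges spanned by a vertex set $T$. An \emph{antimatching} is a family of disjoint non-edges. A graph with given lists is \emph{critical} if it has no colouring but all its proper induced subgraphs do. If the lists have size at least $k$, then a critical graph has minimum degree at least $k$.

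\section{A Density Lemma}\label{sec:density}

We show that an antimatching in a critical graph forces quadratically many non-edges. The ideas of this section are not new. The proposition is an extension, due to Delcourt and Postle~\cite{DP}, of a result of Erd\H{o}s, Rubin and Taylor~\cite{ERT}, and the lemma is a variant of an estimate of Kelly and Postle~\cite{KP}. We include both proofs.

\begin{proposition}\label{prop:hall}
Suppose that the vertices of a graph are partitioned into $r$ parts, of which $m$ are non-adjacent pairs and the rest are singletons. The graph is colourable from lists $L$ provided that
\begin{enumerate}[(a)]
\item $|L(x)|\ge m$ for each vertex $x$ in a pair,
\item $|L(x)|\ge r$ for each singleton $x$, and
\item $|L(x)|+|L(y)|\ge m+r$ for each pair $\{x,y\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the two lists of some pair share a colour, give it to both vertices, delete it from all other lists, and apply induction with $m-1$ and $r-1$. Otherwise we check Hall's condition. The lists of a set of vertices that contains a pair cover at least $m+r$ colours, which is the total number of vertices. A set that contains no pair has at most $r$ vertices, and at most $m$ if it also contains no singleton, so (b) or (a) applies. Hence all vertices can be given distinct colours.
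\end{proof}

\begin{lemma}\label{lem:density}
Let $G$ have maximum degree at most $\Delta$ and be critical for lists of size $\Delta+1-j$, where $j\ge1$. Let $X\subseteq V(G)$ have size $m+r$ and contain an antimatching of size $m\ge j$. Then $X$ spans at least $(m-j)(r-j)$ non-edges.
\end{lemma}

\begin{proof}
We use induction on $|X|$, and may assume that $m>j$. Let $\bar d(x)$ be the number of non-neighbours of $x$ in $X\setminus\{x\}$. Colour $G-X$. Each $x\in X$ retains at least $m+r-j-\bar d(x)$ colours. The colouring does not extend to $X$, so some condition of Proposition~\ref{prop:hall} fails.

If (a) fails at $x$, then $\bar d(x)>r-j$, and $X-x$ has parameters $(m-1,r)$. If (b) fails at $x$, then $\bar d(x)>m-j$, and $X-x$ has parameters $(m,r-1)$. If (c) fails at $\{x,y\}$, then this pair meets $\bar d(x)+\bar d(y)-1\ge(m-j)+(r-j)$ non-edges, and $X-x-y$ has parameters $(m-1,r-1)$. In each case the deleted non-edges and those given by induction number at least $(m-j)(r-j)$.
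\end{proof}

\section{A Sparsity Lemma}\label{sec:sparsity}

\subsection{Counting Colourings}\label{sec:counting}

At no extra cost, we work with the correspondence colourings of Dvo\v{r}\'ak and Postle~\cite{DvP}. A \emph{$k$-correspondence assignment} gives each vertex $x$ a list $L(x)$ of $k$ colours, and each edge $xy$ a matching between $L(x)$ and $L(y)$. Matched colours are said to \emph{conflict}, and a \emph{colouring} is a choice of one colour from each list with no conflicts. The least $k$ for which a colouring always exists is $\chi_c(G)$. A reader interested only in list colouring may take ``conflict'' to mean ``are equal''.

Suppose that $G$ has no colouring, and let $\beta>0$. Write $Z(U)$ for the number of colourings of $G[U]$. Since $Z(\emptyset)=1$ and $Z(V(G))=0$, there are a set $U$ and a vertex $v\notin U$ with $Z(U+v)<\beta Z(U)$. We call $(U,v)$ a \emph{$\beta$-obstruction} if $|U|$ is minimum subject to this. Then $Z(U)>0$, and by minimality
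\begin{equation}\label{eq:growth}
Z(U\setminus J)\le\beta^{-|J|}Z(U)\qquad\text{for all }J\subseteq U.
\end{equation}
Rename the colours at the neighbours of $v$ so that, along the edges at $v$, two colours conflict exactly when they are equal.

Let $\phi$ be a uniformly random colouring of $G[U]$. For $x\in U+v$, let $A_x$ be the set of colours in $L(x)$ that conflict with the colour of no neighbour of $x$. Put $a_x=|A_x|$ and $A=A_v$. Then
\begin{equation}\label{eq:means}
\E|A|<\beta\qquad\text{and}\qquad\E[1/a_x]\le1/\beta\quad\text{for all }x\in U.
\end{equation}
Indeed, $\sum_\phi|A|=Z(U+v)$, while $\sum_\phi1/a_x$ counts the colourings of $G[U-x]$ that extend to $x$.

To \emph{resample} $x\in U$ is to replace $\phi(x)$ by a uniformly random element of $A_x$. Resampling one vertex, or two non-adjacent vertices independently, again produces a uniformly random colouring.

\begin{lemma}\label{lem:sparsity}
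Let $\beta\ge2$ and $q=1-1/\beta$, and let $G$ be a graph with a $k$-correspondence assignment. Suppose that for every vertex $v$ there are a set $T\subseteq N(v)$ and a positive number $s\ge2(d(v)-k+\beta)$ such that
\begin{equation}\label{eq:main}
q|T|-s\ \ge\ \sqrt{q\,(2e(T)+|T|)+\beta s}.
\end{equation}
Then $G$ has a colouring.
\end{lemma}

\begin{proof}
Suppose not, and let $(U,v)$ be a $\beta$-obstruction. Call $x\in N(v)$ \emph{solitary} if it has a colour, this colour is in $L(v)$, and no other neighbour of $v$ has it. If $b$ neighbours of $v$ are not solitary, then $k\le|A|+(d(v)-b)+b/2$. So~\eqref{eq:means} gives $\E b\le s$.

For $x\in T$ and $c\in A$, let $f_x(c)=1/a_x$ if $x\in U$ and $c\in A_x$, and let $f_x(c)=0$ otherwise. Thus $f_x(c)$ is the probability, given $\phi$, that resampling $x$ gives it the colour $c$. Put $W(c)=\sum_{x\in T}f_x(c)$.

\emph{First moment.} Resampling $x\in T\cap U$ gives it a colour of $A$ exactly when its colour changes and it is solitary afterwards. The new colouring is uniform, and the colour stays the same with probability $\E[1/a_x]\le1/\beta$. Hence $\E\sum_{c\in A}f_x(c)\ge\mathbb P[x\text{ is solitary}]-1/\beta$, which is also trivially true for $x\notin U$. Summing over $T$,
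\[
\E\sum_{c\in A}W(c)\ge q|T|-s.
\]

\emph{Second moment.} Let $x,y\in T\cap U$ be distinct and non-adjacent. If resampling both gives them the same colour of $A$, then afterwards they are the only two neighbours of $v$ with that colour. So $\E\sum_{c\in A}f_x(c)f_y(c)$ is at most the probability that $\{x,y\}$ is a colour class of $\phi$ in $N(v)$. Summed over all such ordered pairs, these probabilities total at most $\E b\le s$.

There remain at most $2e(T)+|T|$ ordered pairs in $T\cap U$, in which $x$ and $y$ are adjacent or equal. For these we use $f_xf_y\le\frac12(f_x^2+f_y^2)$. Since $\phi(x)\in A_x\setminus A$, we have
\[
\E\sum_{c\in A}f_x(c)^2\le\E\left[\frac1{a_x}\Big(1-\frac1{a_x}\Big)\right]\le\frac q\beta,
\]
by~\eqref{eq:means} and the fact that $z(1-z)$ is concave, and increasing for $z\le\frac12$. Altogether,
\[
\E\sum_{c\in A}W(c)^2\le s+\frac q\beta\,(2e(T)+|T|).
\]

By the Cauchy--Schwarz inequality and $\E|A|<\beta$,
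\[
q|T|-s\le\E\sum_{c\in A}W(c)\le\Big(\E|A|\cdot\E\sum_{c\in A}W(c)^2\Big)^{1/2}<\sqrt{q\,(2e(T)+|T|)+\beta s},
\]
which contradicts~\eqref{eq:main}.
\end{proof}

\subsection{Colouring $\delta$-Sparse Graphs}\label{sec:refine}

This subsection is used only for Theorem~\ref{thm:sparse}. We begin by taking $T$ to be the whole neighbourhood.

\begin{proposition}\label{prop:quarter}
If $G$ is $\delta$-sparse with maximum degree $\Delta\ge8$, then
\[
\chi_c(G)\le\left\lceil\tfrac12\big(1+\sqrt{1-\delta}\big)\Delta+3\Delta^{2/3}\right\rceil .
\]
\end{proposition}

\begin{proof}
Let $k$ be the right-hand side. If the bound fails, pass to a critical subgraph, in which $k\le d(v)\le\Delta$ for all $v$. Take $\beta=\Delta^{1/3}$, $T=N(v)$ and $s=2(d(v)-k+\beta)$. The left side of~\eqref{eq:main} is at least $2k-\Delta-3\Delta^{2/3}$, and the right side is at most $\sqrt{1-\delta}\,\Delta+3\Delta^{2/3}$. So Lemma~\ref{lem:sparsity} gives a contradiction.
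\end{proof}

For small $\delta$ this saves about $\delta\Delta/4$ colours. To save about $\delta\Delta/3$, we weight the neighbours of $v$ and also recolour triples. The colour-by-colour accounting is in the spirit of the local occupancy method~\cite{DKPS}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $\delta\ge1/7$, then $\delta+2\delta^{1/4}>4/3$. Hence $\frac12(1-\sqrt{1-\delta})\ge\delta/4+\delta^2/16>\varepsilon$, and Proposition~\ref{prop:quarter} suffices. So let $\delta<1/7$, and set
\[
\eta=\delta^{1/4},\qquad\gamma=\frac{3\eta}4,\qquad\theta=\frac{\eta^5}{24},\qquad\kappa=\frac1{3+\gamma+2\theta}.
\]
As $6\theta<\gamma^2$, we have $\kappa>1/3-\gamma/9$, and so $\kappa\delta-\theta>\varepsilon$.

Let $\Delta=\Delta(G)$ and $k=\lfloor(1-\varepsilon)\Delta\rfloor$, and suppose that some $k$-correspondence assignment admits no colouring. Let $(U,v)$ be a $\beta$-obstruction for $\beta=\theta\Delta$. We keep the notation of Section~\ref{sec:counting} and put $N=N(v)\cap U$. Error terms refer to $\Delta\to\infty$ with $\delta$ fixed, and are uniform in everything else.

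Extend $G[N]$ to a graph $F$ with exactly $\Delta$ vertices and $\lfloor(1-\delta)\binom\Delta2\rfloor$ edges, and put $r_x=1-d_F(x)/\Delta$. Then
\begin{equation}\label{eq:r}
\sum_{x\in V(F)}r_x=\delta\Delta+O(1)\qquad\text{and}\qquad\sum_{x\in V(F)}r_x^2\le\tfrac47\delta\Delta+O(1).
\end{equation}
To see the second bound, sum $r_x+r_y\le1+r_xr_y$ over the ordered pairs with $xy\notin E(F)$, including those with $x=y$. This gives $2\Delta\sum r_x^2\le\Delta\sum r_x+(\sum r_x)^2$.

Give each $x\in V(F)$ the weight $w_x=1-\kappa(1+r_x)\in[\frac13,1]$, and write $w(I)=\sum_{x\in I}w_x$. A \emph{class} is a non-empty set of the form $N\cap\phi^{-1}(c)$ with $c\in L(v)$. There are $k-|A|$ classes, they are disjoint, and those of size at least four have weight above $1$. Therefore
\begin{equation}\label{eq:k}
k\le|A|+w(V(F))+\sum_{\text{classes }I,\ |I|\le3}(1-w(I)).
\end{equation}

We first transfer the last sum to the colours of $A$. Let $p=\lceil\Delta^{1/3}\rceil$, and let $\lambda_x=1/(a_x+p^2)$ for $x\in N$. For $c\in A$, let $\cI_c$ be the family of sets $I\subseteq N$ with $1\le|I|\le3$ such that $c\in A_x$ for all $x\in I$, and giving $c$ to all of $I$ creates no conflict inside $I$. Put
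\[
\Psi_c=\sum_{I\in\cI_c}(1-w(I))\prod_{x\in I}\lambda_x .
\]

\begin{claim}\label{cl:switch}
The last sum in~\eqref{eq:k} has expectation $\E\sum_{c\in A}\Psi_c+o(\Delta)$.
\end{claim}

\begin{proofclaim}
Fix $c$ and $I$. Recolouring $I$ with $c$ maps the colourings with $c\in A$ and $I\in\cI_c$ to colourings in which $I$ is the class of $c$. Let $\phi$ be a colouring of the latter kind. Its preimages are obtained by giving each $x\in I$ a colour of $A_x\setminus\{c\}$, with no conflict inside $I$. Their number is between $\prod_{x\in I}\max\{a_x-3,0\}$ and $\prod_{x\in I}a_x$, and passing to a preimage changes each $a_x$ with $x\in I$ by at most $2$. So the sum of $\prod_{x\in I}\lambda_x$ over the preimages lies between $1-(p^2+5)\sum_{x\in I}1/a_x$ and $1$. Now sum over $\phi$, $c$ and $I$. Since $|1-w(I)|\le2$, the two expectations differ by at most $2(p^2+5)\sum_{x\in N}\E[1/a_x]$, which is $O(\Delta^{2/3})$ by~\eqref{eq:means}.
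\end{proofclaim}

\begin{claim}\label{cl:moment}
For each $h:N\to[0,1]$, with probability at least $1-2^{-\sqrt p}$ we have
\[
\sum_{x\in N}\theta\lambda_xh_x\le\frac1\Delta\sum_{x\in N}h_x+o(1).
\]
\end{claim}

\begin{proofclaim}
Let $J\subseteq N$ with $|J|\le p$. The restriction of $\phi$ to $U\setminus J$ has at most $\prod_{x\in J}(a_x+p)$ extensions to $U$. By~\eqref{eq:growth}, it follows that $\E\prod_{x\in J}\lambda_x\le Z(U\setminus J)/Z(U)\le\beta^{-|J|}$. Expanding the $p$th power, and bounding each repeated factor $\lambda_xh_x$ by $p^{-2}$, we obtain
\[
\E\Big(\sum_x\lambda_xh_x\Big)^p\le\Big(\frac1\beta\sum_xh_x+\frac1p\Big)^p .
\]
By Markov's inequality, $\sum_x\lambda_xh_x$ exceeds $1+p^{-1/2}$ times the last bracket with probability at most $(1+p^{-1/2})^{-p}\le2^{-\sqrt p}$.
\end{proofclaim}

Call $\phi$ \emph{typical} if the bound of Claim~\ref{cl:moment} holds for $h_x=1$, for $h_x=r_x^2$, and for the indicator function of every closed neighbourhood in $F$.

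\begin{claim}\label{cl:psi}
If $\phi$ is typical, then $\Psi_c\le\kappa/\theta+o(1)$ for every $c\in A$.
\end{claim}

\begin{proofclaim}
For $x\in N$, let $\sigma_x=\theta\lambda_x$ if $c\in A_x$ and $\sigma_x=0$ otherwise. Write $\sum_x\sigma_x=1-\mu$, so that $-o(1)\le\mu\le1$. For a pair $xy\in\cI_c$, let $t_{xy}$ be the sum of $\sigma_z$ over the triples $xyz\in\cI_c$. The quantity $(1-w(I))/\kappa$ equals $1+r_x$ for a singleton, equals $r_x+r_y-1-\gamma-2\theta$ for a pair, and is at most $-3\theta$ for a triple. Hence, with sums over unordered pairs,
\begin{equation}\label{eq:psi}
\frac\theta\kappa\Psi_c\le\Big[\sum_x\sigma_x(1+r_x)-2\sum_{xy\in\cI_c}\sigma_x\sigma_y\Big]+\frac1\theta\sum_{xy\in\cI_c}\sigma_x\sigma_y\,(r_x+r_y-1-t_{xy}-\gamma).
\end{equation}

The closed neighbourhood of $x$ in $F$ has $\sigma$-weight at most $1-r_x+o(1)$. So if $\sigma_x>0$, then the vertices $y$ with $xy\in\cI_c$ have $\sigma$-weight at least $r_x-\mu-o(1)$. The square bracket is therefore at most $(1-\mu)(1+\mu)+o(1)$.

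In the same way, $t_{xy}\ge r_x+r_y-1-\mu-o(1)$. Since also $r_x+r_y-1\le r_xr_y$, we get $r_x+r_y-1-t_{xy}\le\zeta+o(1)$, where $\zeta=\min\{|\mu|,r_xr_y\}$. By the AM--GM inequality,
\[
\zeta-\gamma\le\frac{\zeta^4}{4\eta^3}\le\frac{\mu^2r_x^2r_y^2}{4\eta^3}.
\]
As $\phi$ is typical,~\eqref{eq:r} gives $\sum_x\sigma_xr_x^2\le4\delta/7+o(1)$. So the last term of~\eqref{eq:psi} is at most
\[
\frac{\mu^2}{8\theta\eta^3}\Big(\frac{4\delta}7\Big)^2+o(1)=\frac{48}{49}\mu^2+o(1).
\]
The right side of~\eqref{eq:psi} is thus at most $1+o(1)$.
\end{proofclaim}

The colouring $\phi$ fails to be typical with probability at most $(\Delta+2)2^{-\sqrt p}$, and $\sum_{c\in A}\Psi_c$ is always $O(\Delta^4)$. Taking expectations in~\eqref{eq:k}, and using $\E|A|<\theta\Delta$ together with Claims~\ref{cl:switch} and~\ref{cl:psi}, we find that
\[
k\le\theta\Delta+(1-\kappa-\kappa\delta)\Delta+\kappa\Delta+o(\Delta)=(1-\kappa\delta+\theta+o(1))\Delta .
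\]
For large $\Delta$ this contradicts $\kappa\delta-\theta>\varepsilon$.
\end{proof}

\section{Application to Strong Edge Colouring}\label{sec:strong}

Following~\cite{BJ,MR}, we measure sparsity in $L^2(H)$ by counting $4$-cycles of $H$. Following~\cite{BPP}, we use the fact that an edge of large degree in $L^2(H)$ lies in few of them. The freedom to choose $T$ in Lemma~\ref{lem:sparsity} lets us work with a bipartite set of edges, which shortens the calculation.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $k=\lceil1.81\Delta^2\rceil$. Suppose that $L^2(H)$ is not $k$-colourable, and let $G$ be a critical induced subgraph. We verify~\eqref{eq:main} at each $uv\in V(G)$, with $\beta=\Delta$ and $s=2(d_G(uv)-k+\Delta)$.

Let $X=N_H(u)\cup N_H(v)$, and let $T$ consist of those edges of $H$ that belong to $V(G)$ and have exactly one end in $X$. We write them as $xy$ with $x\in X$. If $H[X]$ has $b$ edges, then $d_G(uv)\le|T|+b$ and $|T|+2b\le2\Delta^2$. Hence
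\[
q|T|-s\ge2k-2\Delta^2-4\Delta\ge1.62\Delta^2-4\Delta .
\]
Since $|T|+\beta s=O(\Delta^3)$ and $1.62^2>2.6$, it suffices to prove that $2e(T)\le2.6\Delta^4$.

Let $t(z)$ be the number of edges of $T$ at a vertex $z$, and let $Q=\sum_{y\notin X}t(y)^2$. Call an ordered pair $(xy,x'y')\in T^2$ \emph{crossed} if $xy',x'y\in T$, where we allow $x=x'$ or $y=y'$. Let $C$ be the number of crossed pairs. If $n_{xx'}$ counts the vertices $y$ with $xy,x'y\in T$, then $Q=\sum n_{xx'}$ and $C=\sum n_{xx'}^2$, with both sums over $X^2$. So $Q\le2\Delta\sqrt C$.

For $f,f'\in E(H)$, let $\mu(f,f')$ be the number of pairs $(z,z')\in f\times f'$ with $zz'\in E(H)$. This is at least $1$ if $f$ and $f'$ are adjacent in $G$, and at least $2$ if $(f,f')$ is crossed. Each $f\in T$ has $\sum_{f'}\mu(f,f')\le2\Delta^2$ and $d_G(f)\ge k$, so $C\le|T|(2\Delta^2-k)\le0.38\Delta^4$. Moreover,
\begin{align*}
2e(T)+C&\le\sum_{f,f'\in T}\mu(f,f')=\sum_{zz'\in E(H)}\Big(t(z)^2+t(z')^2-\big(t(z)-t(z')\big)^2\Big)\\
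&\le\Delta\sum_zt(z)^2-\sum_{xy\in T}\big(t(x)-t(y)\big)^2\\
&=\sum_{xy\in T}\Big(2\Delta t(y)+\Delta\big(t(x)-t(y)\big)-\big(t(x)-t(y)\big)^2\Big)\le2\Delta Q+\tfrac14\Delta^2|T| .
\end{align*}
Thus $2e(T)\le\frac12\Delta^4+4\Delta^2\sqrt C-C$. This expression increases with $C$ for $C\le4\Delta^4$, and it is less than $2.6\Delta^4$ at $C=0.38\Delta^4$. By Lemma~\ref{lem:sparsity}, $G$ is $k$-colourable, a contradiction.
\end{proof}

\section{Reed's Conjecture}\label{sec:reed}

It remains to combine Lemmas~\ref{lem:density} and~\ref{lem:sparsity}, taking $T$ to be the vertex set of an antimatching. We use the list version of Brooks' theorem~\cite{ERT}: if $\Delta(G)\ge3$ and $\omega(G)\le\Delta(G)$, then $\chi_\ell(G)\le\Delta(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:reed}]
Let $j=\lfloor(\Delta+1-\omega)/26\rfloor$, so that the claimed bound is $k=\Delta+1-j$. Greedy colouring settles the case $j=0$, and Brooks' theorem the case $j=1$. Let $j\ge2$, and suppose that $G$ has no colouring from some lists of size $k$. Replace $G$ by a critical induced subgraph, keeping the numbers $\Delta$ and $\omega$. Put $m=12j$ if $j\ge8$, and $m=24j$ if $j\le7$.

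\begin{claim}\label{cl:anti}
Every neighbourhood $N=N(v)$ contains an antimatching of size $m$.
\end{claim}

\begin{proofclaim}
We have $|N|\ge k$, and a clique in $N$ has at most $\omega-1\le\Delta-26j$ vertices. So more than $25j$ vertices must be deleted from $N$ to leave a clique. Deleting the vertices of a maximal antimatching leaves a clique, which proves the claim for $j\ge8$.

Let $j\le7$. Let $B$ be the set of vertices of $N$ with at least $2m$ non-neighbours in $N$, and let $M$ be a maximal antimatching in $N\setminus B$, of size $\nu$. If $|B|+\nu\ge m$ and $\nu<m$, we can extend $M$ to size $m$ by reserving $m-\nu$ vertices of $B$ and greedily choosing partners for them. So suppose that $|B|+\nu<m=24j$. Deleting $B\cup V(M)$ leaves a clique, so $|B|+2\nu>25j$, and hence $\nu\ge j+1$. Every non-edge in $N\setminus B$ meets $V(M)$, so there are at most $4m\nu$ of them. Since $|N\setminus B|-\nu>k-m$, Lemma~\ref{lem:density} yields
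\[
(\nu-j)(k-m-j)\le4m\nu\le4m(j+1)(\nu-j).
\]
Thus $k\le4m(j+1)+m+j\le5551$, whereas $k\ge\Delta-6\ge5994$.
\end{proofclaim}

Given $v$, let $T$ be the vertex set of such an antimatching. Then $|T|=2m$, and Lemma~\ref{lem:density} gives $2e(T)+|T|\le4m^2-2(m-j)^2$. As $d(v)-k\le j-1$, we may take $s=2(j-1+\beta)$ in Lemma~\ref{lem:sparsity}. We choose $\beta$ as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
&$m$&$\beta$&$q|T|-s$&$q(2e(T)+|T|)+\beta s$\\
\midrule
$j\ge8$&$12j$&$j$&$20j-22$&$\le338j^2-336j$\\
$2\le j\le7$&$24j$&$3j$&$40j-14$&$\le1270j^2-421j$\\
\bottomrule
\end{tabular}
\end{center}
After squaring,~\eqref{eq:main} follows in the first row from $62j^2-544j+484\ge0$, which holds for all $j\ge8$. In the second row it follows from $330j^2-699j+196\ge0$, which holds for all $j\ge2$. So $G$ has a colouring by Lemma~\ref{lem:sparsity}, a contradiction.
\end{proof}

Apart from the condition $\Delta\ge3$ in Brooks' theorem, the lower bound on $\Delta$ was used only in the second half of Claim~\ref{cl:anti}. If we put $j=\lfloor(\Delta+1-\omega)/49\rfloor$ instead, then $j\ge1$ forces $\Delta\ge3$, and every maximal antimatching in $N(v)$ has more than $24j$ pairs. The second row of the table then applies for all $j\ge2$. Hence every graph satisfies $\chi_\ell\le\lceil\frac{48}{49}(\Delta+1)+\frac1{49}\omega\rceil$.

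\end{document}
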